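\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}

\title[Vlasov--Poisson with specular reflection: a short proof]
{A short proof of the Lagrangian structure of the Vlasov--Poisson system
with specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez-Real that bounded or
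renormalized solutions of the Vlasov--Poisson system in a $C^{2,1}$ domain of
$\R^d$, $d\ge3$, with specular reflection, are transported by a Maximal Specular
Flow. One explicit map removes the boundary from the equation, and uniqueness
reduces to Gronwall's inequality between two bounces. The only substantial results
that we quote are the Schauder estimates for harmonic functions and the
superposition principle in Euclidean space. We also recover the existence of
solutions with finite energy, and the absence of blow-up for $d=3,4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution of a transport equation with a smooth vector field is constant along
characteristics. Since the work of DiPerna and Lions \cite{DL89} on Sobolev
fields, and of Ambrosio \cite{Amb04} on BV fields, this principle is known to
survive far below Lipschitz regularity. Crippa and De Lellis \cite{CD08} approached
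it through logarithmic estimates on flows, which Bouchut and Crippa \cite{BC13}
carried over to fields whose gradient is a singular integral. Ambrosio, Colombo,
and Figalli \cite{ACF15} developed a local theory, in which trajectories may blow
up.

The Vlasov--Poisson system is the transport equation
\[
\de_t f_t+v\cdot\nabla_x f_t+E_t\cdot\nabla_v f_t=0,
\]
where $E_t$ is the electric field generated by $\rho_t=\int f_t\,dv$. In the whole
space, and for merely integrable $\rho_t$, its flow was studied by Bohun, Bouchut,
and Crippa \cite{BBC16a,BBC16b}. Ambrosio, Colombo, and Figalli \cite{ACF17} proved
that its bounded or renormalized solutions are Lagrangian. For reflecting walls, we
refer to \cite{Guo93,Mis00} for weak solutions and traces, to \cite{HV10,CI23} for
classical solutions, and to \cite{Wu26} for the propagation of moments.

Fern\'andez-Real \cite{Fer18} extended the theorem of \cite{ACF17} to domains with
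a grounded, specularly reflecting boundary. His proof is the only one that we know
of. It flattens the boundary locally, extends the solution by symmetry, and applies
the theory of \cite{ACF15,ACF17} to the extended equation. The extended force is
discontinuous, so one has to compare trajectories on opposite sides of the wall.
This is done with a logarithmic functional, image charges, maximal functions, and
fractional Sobolev estimates for the Green function.

Here we prove the same theorem without any of these tools, and without using the
whole-space result. There are three ingredients.
\begin{enumerate}[(1)]
\item An explicit $C^1$ map identifies incoming and outgoing velocities, and sends
everything outside a large ball to one point. It turns a bounded solution into a
finite measure solving a continuity equation in $\R^{3d+2}$, with no boundary. The
usual superposition principle then decomposes the solution into curves.
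\item Almost none of these curves touches the wall tangentially, so their bounces
are isolated.
\item There is an explicit, locally integrable weight $U$ such that two solutions
of $\ddot X=E_t(X)$ with the same data coincide, as soon as $U$ is integrable along
both. This is a statement about individual curves. It can therefore be restarted at
each bounce, and we never compare a particle that has bounced with one that has
not.
\end{enumerate}
Applying (1)--(3) to the constant solution $1$ constructs the flow, with no
approximation. Applying them to any other solution shows that it is transported.

Several of these ideas have precedents. Pushing a continuity equation forward by
test functions, in order to use the superposition principle, is the method of
Ambrosio and Trevisan \cite{AT14}, and a one-point compactification appears in
\cite{ACF17}. The cut-off behind (2) is essentially the one used in
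\cite[Lemma 3.5]{Fer18} to enlarge the class of test functions. Using it to show
that a flow avoids a set is in the spirit of Aizenman \cite{Aiz78}, and counting
bounces by the flux measure is classical for billiards \cite{CFS82}. The inequality
behind (3) is a variant of the Osgood--Sobolev condition of Li and Luo \cite{LL11}.
That second order equations tolerate a larger logarithmic loss is known from
\cite{Mio16,Iac22,CISS23}, and positions and velocities are weighted differently in
\cite{BBC16a,Iac22}. Gronwall arguments along individual trajectories of rough
fields appear in \cite{CC21,BCD21}; see also \cite{ABRV26} for the general relation
between well-posedness and non-branching. Our contribution is the map in (1), the
weight in (3), and the way they combine at the boundary.

\medskip
The paper is organized as follows. Section~\ref{sec.main} contains the definitions
and statements. We prove (3) in Section~\ref{sec.uniq}, and (1) and (2) in
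Section~\ref{sec.sup}. The flow is built in Section~\ref{sec.flow}, and the proof
of the main theorem ends in Section~\ref{sec.trace}. In Section~\ref{sec.ex}, which
the main theorem does not need, we deduce the existence and energy theorems of
\cite{Fer18}. The repulsive sign of the force matters only in that last section.

\section{Main results}\label{sec.main}

Let $d\ge3$ and $T>0$. Let $\Omega\subset\R^d$ be a $C^{2,1}$ domain, possibly
unbounded, with inward unit normal $n$ and Dirichlet Green function $G$. We write
$\cO=\Omega\times\R^d$, $z=(x,v)$, and $R_xv=v-2(v\cdot n(x))n(x)$. The system is
\begin{equation}\label{eq.VP}
\left\{\begin{array}{ll}
\de_tf_t+b_t\cdot\nabla f_t=0,\quad b_t(x,v)=(v,E_t(x))
 &\text{in }(0,T)\times\cO,\\[2pt]
E_t(x)=-\int_\Omega\nabla_xG(x,y)\rho_t(y)\,dy,\quad \rho_t=\int f_t\,dv
 &\text{in }(0,T)\times\Omega,\\[2pt]
f_t(x,v)=f_t(x,R_xv)&\text{on }(0,T)\times\de\cO.
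\end{array}\right.
\end{equation}
We set $E_t(x)=0$ where the integral does not converge absolutely.

Let $\gamma^+$ and $\gamma^0$ be the subsets of $(0,T)\times\de\cO$ where
$v\cdot n>0$ and $v\cdot n=0$, respectively. On $\gamma^+$ we put
\[
d\nu=v\cdot n(x)\,dt\,d\sigma_x\,dv,\qquad
[\varphi](t,x,v)=\varphi_t(x,v)-\varphi_t(x,R_xv),
\]
where $\sigma$ is the surface measure. Let $\mathcal T$ be the set of
$\varphi\in C^1_c([0,T)\times\R^{2d})$ that vanish near $\gamma^0$ and near
$\{0\}\times\de\cO$. The next two definitions are those of
\cite[Definitions 2.2, 2.5, and 4.3]{Fer18}.

\begin{defi}[Distributional and renormalized solutions]\label{def.sol}
A bounded function $u$ is a \emph{distributional solution} starting from $u_0$,
with trace $u^+\in L^\infty_{\rm loc}(\gamma^+)$, if for all
$\varphi\in\mathcal T$
\begin{equation}\label{eq.distr}
\int_\cO\varphi_0u_0\,dz
+\int_0^T\!\!\int_\cO(\de_t\varphi+b\cdot\nabla\varphi)\,u\,dz\,dt
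+\int_{\gamma^+}[\varphi]\,u^+\,d\nu=0 .
\end{equation}
A function $f$ is a \emph{renormalized solution} if $\beta(f)$ is a distributional
solution starting from $\beta(f_0)$ for every $\beta\in C^1\cap L^\infty(\R)$. It
has the \emph{commutativity property} if there is a measurable
$f^+:\gamma^+\to[0,\infty)$ such that $\beta(f)$ has trace $\beta(f^+)$ for every
such $\beta$.
\end{defi}

\begin{defi}[Maximal Specular Flow]\label{def.msf}
A \emph{Maximal Specular Flow} of $b$ starting at $s\in[0,T]$ is a Borel map
$(t,z)\mapsto Z(t,s,z)=(X,V)\in\overline\cO$, defined on a Borel set
$\{t\in I(s,z)\}$, with the following properties. For a.e.\ $z\in\cO$, the set
$I(s,z)$ is a relatively open subinterval of $[0,T]$ containing $s$, and on it:
\begin{enumerate}[(i)]
\item $X\in AC_{\rm loc}$, $V\in BV_{\rm loc}$, $Z(s,s,z)=z$, and
$\dot Z=b_t(Z)$ for a.e.\ $t$;
\item the singular part of $D_tV$ consists of jumps, at times $\tau$ with
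$X(\tau)\in\de\Omega$, and $V(\tau+)=R_{X(\tau)}V(\tau-)$;
\item $|Z|\to\infty$ at any endpoint of $I(s,z)$ that does not belong to $I(s,z)$.
\end{enumerate}
Moreover, with $D_{s,t}=\{z\in\cO:t\in I(s,z)\}$, there is a constant $C$ such that
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $Z(t,s,\cdot)_\#(\one_{D_{s,t}}dz)\le C\,dz$ for all $t$.
\end{enumerate}
\end{defi}

\begin{defi}[Lagrangian solution]
Suppose that such a flow is given for every $s$. It is \emph{incompressible} if
$Z(t,s,\cdot)_\#(\one_{D_{s,t}}dz)=\one_{D_{t,s}}dz$ for all $s,t$. A Borel
function $f:[0,T]\times\cO\to[0,\infty)$ is then \emph{transported} by the flow, or
\emph{Lagrangian}, if for all $s,t\in[0,T]$
\begin{equation}\label{eq.transp}
f_t(Z(t,s,z))=f_s(z)\qquad\text{for a.e. }z\in D_{s,t}.
\end{equation}
In particular $Z(t,s,\cdot)_\#(f_s\one_{D_{s,t}}dz)=f_t\one_{D_{t,s}}dz$.
\end{defi}

The main theorem is \cite[Theorem 2.7]{Fer18}.

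\begin{thm}\label{thm.main}
Let $f\in L^\infty((0,T);L^1_+(\cO))$ be weakly continuous in time. Assume that
\begin{enumerate}[(i)]
\item either $f$ is a bounded distributional solution of \eqref{eq.VP},
\item or $f$ is a renormalized solution of \eqref{eq.VP}.
\end{enumerate}
Then $b$ has a Maximal Specular Flow starting at every $s\in[0,T]$. This flow is
unique up to null sets, Borel in $(t,s,z)$, and incompressible. The solution $f$ is
transported by it, is renormalized, and has the commutativity property.
\end{thm}

\begin{rem}\label{rem.cont}
Weak continuity refers to the weak topology of $L^1$, and serves only to fix $f$ on
a null set of times. Without it, we prove all the conclusions for a representative
$\tilde f$ such that $\tilde f_t=f_t$ for $t=0$ and for a.e.\ $t$. In case (i),
continuity against $C_c(\cO)$ already gives $\tilde f_t=f_t$ for all $t$. In case
(ii), if only that continuity is assumed, the theorem is to be read for $\tilde f$.
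\end{rem}

We also recover \cite[Theorems 2.8 and 2.9]{Fer18}. Define the energy
\[
\cE(f_t)=\int_\cO|v|^2f_t\,dz
+\int_{\Omega\times\Omega}G(x,y)\rho_t(x)\rho_t(y)\,dx\,dy .
\]

\begin{thm}\label{thm.ex}
Let $f_0\in L^1_+(\cO)$ with $\cE(f_0)<\infty$. Then there is
$f\in C([0,\infty);L^1_+(\cO))$, starting from $f_0$, which on every $[0,T]$ is a
Lagrangian and renormalized solution of \eqref{eq.VP} with the commutativity
property. Moreover, $\rho,E\in C([0,\infty);L^1_{\rm loc}(\Omega))$.
\end{thm}

\begin{thm}\label{thm.en}
The solution constructed in Theorem~\ref{thm.ex} satisfies $\cE(f_t)\le\cE(f_0)$
for every $t\ge0$. If $d=3,4$, the trajectory of $f_0$-a.e.\ point is global, and
$f_t\,dz=Z(t,0,\cdot)_\#(f_0\,dz)$. In that case $\int_\cO\Phi(f_t)\,dz$ is
constant in time for every Borel $\Phi\ge0$ with $\Phi(0)=0$.\footnote{The
condition $\Phi(0)=0$ is not written in \cite{Fer18}. Without it the integral also
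involves the measure of the vacuum $\{f_t=0\}$, about which we claim nothing.}
\end{thm}

\subsection{Notation}
We write $\Omega_R=\{x\in\Omega:|x|<R\}$ and $\cO_R=\{z\in\cO:|z|<R\}$. Constants
$C_R$ may depend on $R$, $d$, and $\Omega$. We fix a smooth nonincreasing function
$\theta$ with $\theta=1$ on $(-\infty,\frac12]$ and $\theta=0$ on $[1,\infty)$.

We also fix $h\in C^2(\R^d)$ which is positive in $\Omega$ and equals the signed
distance to $\de\Omega$ near $\de\Omega$. Thus $h=0$ and $\nabla h=n$ on
$\de\Omega$. A function $\psi$ on $\R^{2d}$ is \emph{even} if
$\psi(x,v)=\psi(x,R_xv)$ for all $x\in\de\Omega$. Set
\begin{equation}\label{eq.Theta}
p(x,v)=v\cdot\nabla h(x),\qquad
\Theta(x,v)=\big(x,\;hv,\;v-p\nabla h,\;p^2\big)\in\R^{3d+1}.
\end{equation}
The map $\Theta$ is $C^1$ and even. It is injective on
\[
\cO^+=\cO\cup\{z\in\de\cO:p(z)\ge0\}.
\]
Indeed, $v$ is recovered from the second entry if $h>0$, and from the last two if
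$p\ge0$.

\section{Uniqueness of trajectories}\label{sec.uniq}

We use the Schauder estimate in the following form; see
\cite[Theorem 2.10, Corollary 6.7, and Lemma 6.18]{GT01}. Let $D$ be a
$C^{2,\alpha}$ domain and $x\in D$. If $w$ is harmonic in $D\cap B_{1/2}(x)$ and
vanishes continuously on $\de D\cap B_{1/2}(x)$, then
$|\nabla w(x)|+|D^2w(x)|\le C\sup|w|$. The constant depends only on $d$, $\alpha$,
and the $C^{2,\alpha}$ character of $\de D$ in $B_1(x)$.

\begin{lem}\label{lem.green}
Let $x,x'\in\Omega_R$ and $y\in\Omega\setminus\{x,x'\}$. Put $r_x=\min\{|x-y|,1\}$
and $r=\min\{r_x,r_{x'}\}$. Then
\[
|\nabla_xG(x,y)|\le C_R\,r_x^{1-d},\qquad
|\nabla_xG(x,y)-\nabla_xG(x',y)|\le C_R\,r^{-d}\min\{|x-x'|,r\}.
\]
\end{lem}

\begin{proof}
By the maximum principle, $0\le G(x,y)\le C|x-y|^{2-d}$. Hence $G(\cdot,y)$ is
harmonic and at most $Cr_x^{2-d}$ in $\Omega\cap B_{r_x/2}(x)$, and it vanishes on
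$\de\Omega$. Dilating by $1/r_x\ge1$ does not worsen the boundary, so the Schauder
estimate gives
\[
|\nabla_xG(x,y)|\le C_R\,r_x^{1-d},\qquad|D^2_xG(x,y)|\le C_R\,r_x^{-d}.
\]
Since $\de\Omega$ is locally a Lipschitz graph, there is $M=M_R\ge1$ such that
points $x,x'\in\Omega_R$ with $|x-x'|\le1/M$ are joined in $\Omega$ by a path of
length at most $M|x-x'|$. If $|x-x'|\le r/(2M)$, this path stays in $\Omega_{R+1}$
at distance at least $r/2$ from $y$, and we integrate the bound for $D_x^2G$ along
it. Otherwise we use the gradient bound at $x$ and at $x'$.
\end{proof}

\begin{lem}\label{lem.weight}
Let $E$ be the field of a density $\rho\in L^\infty((0,T);L^1_+(\Omega))$. There is
a Borel function $U:[0,T]\times\Omega\to[1,\infty]$ such that, for all $R>0$,
$x,x'\in\Omega_R$, and $L\ge2$,
\begin{equation}\label{eq.H}\tag{H}
\begin{gathered}
U\in L^1((0,T)\times\Omega_R),\qquad |E_t(x)|\le C_R\,U_t(x),\\
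|E_t(x)-E_t(x')|\le C_R\,L^{3/2}\big(|x-x'|+e^{-L}\big)\big(U_t(x)+U_t(x')\big).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
For $0<r\le1$ let $\ell(r)=2+\log(1/r)$ and $K(r)=r^{-d}\ell(r)^{-3/2}$. Set
\[
U_t(x)=1+\int_\Omega K\big(\min\{|x-y|,1\}\big)\,\rho_t(y)\,dy .
\]
The first line of \eqref{eq.H} holds because $\int_0^1K(r)r^{d-1}dr<\infty$ and
$r^{1-d}\le CK(r)$. Next, for $a\ge0$,
\[
\ell(r)^{3/2}\min\{a,r\}\le L^{3/2}\big(a+e^{2-L}\big).
\]
This is clear if $\ell(r)\le L$. If $\ell(r)>L$, it follows from $r=e^{2-\ell(r)}$,
since $\ell^{3/2}e^{-\ell}$ decreases for $\ell\ge2$. So the second bound of
Lemma~\ref{lem.green} is at most
$C_RL^{3/2}(|x-x'|+e^{-L})(K(r_x)+K(r_{x'}))$. We integrate this against
$\rho_t(y)$.
\end{proof}

From here to Proposition~\ref{prop.trace}, $E$ is any Borel field satisfying
\eqref{eq.H} for some $U\ge1$, and $b=(v,E)$.

\begin{defi}[Trajectory]\label{def.traj}
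Let $I\subset[0,T]$ be an interval and $Z=(X,V):I\to\cO^+$. A \emph{bounce} is a
time $\tau$ with $X(\tau)\in\de\Omega$. We call $Z$ a \emph{trajectory} if
$p(Z(\tau))>0$ at every bounce, and if every $[s,t]\subset I$ contains finitely
many bounces and satisfies $\int_s^tU_r(X(r))\,dr<\infty$ and
\begin{align*}
X(t)-X(s)&=\int_s^tV(r)\,dr,\\
V(t)-V(s)&=\int_s^tE_r(X(r))\,dr
 +2\sum_{\text{bounces }\tau\in(s,t]}p(Z(\tau))\,n(X(\tau)).
\end{align*}
\end{defi}

Thus $V(\tau+)=V(\tau)=R_{X(\tau)}V(\tau-)$ at a bounce. In particular, even $C^1$
functions are locally absolutely continuous along trajectories.

\begin{prop}\label{prop.uniq}
Two trajectories on an interval $I$ that agree at one time agree on $I$.
\end{prop}

\begin{proof}
Call them $Z$ and $Z'$. The set where they agree is
$\{\Theta(Z)=\Theta(Z')\}$, which is closed in $I$. We show that it is open. If
$Z(s)=Z'(s)$, then the two curves have the same one-sided limits at $s$. On a short
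interval $(s,s')$ neither of them bounces, and both lie in some $\cO_R$. There, by
\eqref{eq.H}, the function
\[
Q=L^{3/4}\big(|X-X'|+e^{-L}\big)+|V-V'|
\]
satisfies $|\dot Q|\le C_RL^{3/4}\big(U_t(X)+U_t(X')\big)Q$. Gronwall's inequality
gives
\[
Q\le L^{3/4}\exp\Big(-L+C_RL^{3/4}\int_s^{s'}\big(U_t(X)+U_t(X')\big)\,dt\Big)
\qquad\text{on }(s,s').
\]
The integral is finite, so letting $L\to\infty$ yields $Z=Z'$ on $(s,s')$. The same
argument applies to the left of $s$.
\end{proof}

\section{Superposition with specular reflection}\label{sec.sup}

\subsection{The grazing set}
The function $\kappa_\eps=\theta((h^2+p^2)/\eps^2)$ is a $C^1$ function of
$\Theta$, and it equals $1$ near the grazing set $\{h=p=0\}$. In $\cO_R$ we have
$b\cdot\nabla h=p$ and $|b\cdot\nabla p|\le C_RU$, so that
\[
|b\cdot\nabla\kappa_\eps|\le C_R\,\eps^{-1}U\,\one_{\{h<\eps,\ |p|<\eps\}}.
\]
For small $\eps$ we have $|\nabla h|\ge\frac12$ in $\Omega_R\cap\{h<\eps\}$. For
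$x$ in this set, the slab $\{v:|v|<R,\ |p|<\eps\}$ has measure at most $C_R\eps$.
Therefore
\begin{equation}\label{eq.cut}
\int_0^T\!\!\int_{\cO_R}|b\cdot\nabla\kappa_\eps|\,dz\,dt
\le C_R\int_0^T\!\!\int_{\Omega_R\cap\{h<\eps\}}U\,dx\,dt\longrightarrow0
\qquad\text{as }\eps\downarrow0 .
\end{equation}

We use \eqref{eq.cut} twice, first for test functions and then for curves. Call a
bounded Borel function $u\ge0$ a \emph{weak solution} if
\begin{equation}\label{eq.weak}
\int_\cO\psi u_t\,dz=\int_\cO\psi u_0\,dz
+\int_0^t\!\!\int_\cO u_r\,b_r\cdot\nabla\psi\,dz\,dr
\end{equation}
for every $t\in[0,T]$ and every even $\psi\in C^1_c(\R^{2d})$. The constant $1$ is
a weak solution. This follows from the divergence theorem, because $\psi\,v\cdot n$
changes sign under $R_x$.

\begin{lem}\label{lem.weak}
A bounded distributional solution $u\ge0$ becomes a weak solution after a
modification on a null set of positive times.
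\end{lem}

\begin{proof}
Let $\psi\in C^1_c(\R^{2d})$ be even, let $a\in C^1_c([0,T))$, and put
$\lambda_\eps=\theta((h^2+t^2)/\eps^2)$. Then
$\varphi=a\psi(1-\kappa_\eps)(1-\lambda_\eps)$ belongs to $\mathcal T$, and
$[\varphi]=0$. In $(0,T)\times\cO_R$, the function
$(\de_t+b\cdot\nabla)\lambda_\eps$ is $O(1/\eps)$ and vanishes outside a set of
measure $o(\eps)$. Using this and \eqref{eq.cut}, we let $\eps\downarrow0$ in
\eqref{eq.distr} and get
\[
a(0)\int_\cO\psi u_0\,dz
+\int_0^T\!\!\int_\cO(a'\psi+a\,b\cdot\nabla\psi)\,u\,dz\,dt=0 .
\]
Hence \eqref{eq.weak} holds for $t$ outside a null set, which by separability can
be taken independent of $\psi$. At the remaining times we define $u_t$ as the
weak$^*$ limit along good times. (A weakly$^*$ continuous family has a version that
is Borel in $(t,z)$: take upper limits of averages over small balls.)
\end{proof}

\begin{lem}\label{lem.curves}
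Let $\eta$ be a $\sigma$-finite measure on a set of parameters $\xi$. Let
$Z_\xi:J_\xi\to\cO^+$ be curves, jointly measurable in $(t,\xi)$, defined on
relatively open sets $J_\xi\subset[0,T]$. Assume that:
\begin{enumerate}[(1)]
\item $\Theta(Z_\xi)$ is locally absolutely continuous on $J_\xi$, and
$\dot Z_\xi=b_t(Z_\xi)$ for a.e.\ $t$ such that $Z_\xi(t)\in\cO$;
\item for every $t$, the image of $\one_{\{t\in J_\xi\}}\eta$ under
$\xi\mapsto Z_\xi(t)$ is at most $C\,dz$.
\end{enumerate}
Then, for $\eta$-a.e.\ $\xi$, the curve $Z_\xi$ is a trajectory on each component
of $J_\xi$.
\end{lem}

\begin{proof}
By (2) and Fubini's theorem, almost every curve lies in $\cO$ for a.e.\ time, and
$U\one_{\cO_R}$ is integrable along it for all $R\in\N$. By (2), \eqref{eq.cut},
and Fatou's lemma, almost every curve also satisfies
\begin{equation}\label{eq.nograze}
\liminf_{j\to\infty}\int_{J_\xi}
\big(|b_t\cdot\nabla\kappa_{1/j}|\,\one_{\cO_R}\big)(Z_\xi(t))\,dt=0
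\qquad\text{for all }R\in\N .
\end{equation}
Fix such a curve $Z=(X,V)$. It is locally bounded, because $\Theta(Z)$ is. Hence
$U$ and $b$ are locally integrable along it.

Let $\tau$ be a bounce, and choose $t$ in the same component with $Z(t)\in\cO$.
Suppose that $p(Z(\tau))=0$. Then, for all small $\eps$, the absolutely continuous
function $\kappa_\eps(Z)$ equals $1$ at $\tau$ and $0$ at $t$. This contradicts
\eqref{eq.nograze}. Hence $p(Z(\tau))>0$. Since $p(Z)^2$ is continuous, $p(Z)\ne0$
near $\tau$.

Where $h(X)$ is positive, it is $C^1$ with derivative $p(Z)$. Between any two
bounces it has a positive maximum, and there $p(Z)=0$. So $\tau$ is an isolated
bounce, and $p(Z)$ is negative just before $\tau$ and positive just after. Since
$V-p\nabla h$ and $|p|$ are continuous along $Z$, we conclude that
$V(\tau+)=V(\tau)=R_{X(\tau)}V(\tau-)$. The bounces form a closed discrete subset
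of $J_\xi$, and integrating $\dot Z=b_t(Z)$ between them gives the identities of
Definition~\ref{def.traj}.
\end{proof}

\subsection{Removing the boundary}
We recall Ambrosio's superposition principle, \cite[Theorem 3.4]{AC14}. It asks for
no regularity of the field, and it says nothing about uniqueness.

\begin{thm}\label{thm.sup}
Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of finite nonnegative
measures on $\R^N$. Suppose that $\de_t\mu_t+{\rm div}(w_t\mu_t)=0$ in the sense of
distributions, where $w$ is Borel and $\int_0^T\!\int|w_t|\,d\mu_t\,dt<\infty$.
Then there is a finite Borel measure $\eta$ on $C([0,T];\R^N)$, concentrated on
absolutely continuous solutions of $\dot\xi=w_t(\xi)$, whose image under
$\xi\mapsto\xi(t)$ is $\mu_t$ for every $t$.
\end{thm}

We apply it with $N=3d+2$, through the even $C^1_c$ map
\[
\Theta_R=(\chi_R,\ \chi_R\Theta),\qquad\text{where }\chi_R(z)=(R^2-|z|^2)_+^2 .
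\]
The set $\Theta_R(\overline\cO)$ is compact. Each of its nonzero points equals
$\Theta_R(z)$ for exactly one $z\in\cO^+$. This $z$ is a Borel function of the
point, and $|z|<R$. For a continuous curve $\xi$ in $\Theta_R(\overline\cO)$ we can
thus define $J_\xi$ and $Z_\xi:J_\xi\to\cO^+$ by
\[
J_\xi=\{t:\xi(t)\ne0\},\qquad\xi(t)=\Theta_R(Z_\xi(t)).
\]
The restriction of $Z_\xi$ to a component of $J_\xi$ is called an
\emph{excursion}. Since $\chi_R(Z_\xi)$ is the first coordinate of $\xi$,
\begin{equation}\label{eq.exit}
|Z_\xi|\to R\quad\text{at any endpoint of a component that does not belong to it.}
\end{equation}

\begin{prop}\label{prop.sup}
Let $u$ be a weak solution and $R>0$. There is a finite Borel measure $\eta$ on the
continuous curves $\xi:[0,T]\to\Theta_R(\overline\cO)$ such that:
\begin{enumerate}[(a)]
\item for $\eta$-a.e.\ $\xi$, every excursion is a trajectory;
\item for every $t$, the image of $\one_{\{t\in J_\xi\}}\eta$ under
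$\xi\mapsto Z_\xi(t)$ is $u_t\one_{\cO_R}dz$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $u\le1$. Define
\[
\mu_t=(\Theta_R)_\#(u_t\one_{\cO_R}dz)+\Big(\int_{\cO_R}(1-u_t)\,dz\Big)\delta_0 .
\]
Set $w_t(\Theta_R(z))=D\Theta_R(z)\,b_t(z)$ for $z\in\cO_R$, and $w_t=0$ at all
other points. Then
$\int_0^T\!\int|w_t|\,d\mu_t\,dt\le C_R\int_0^T\!\int_{\cO_R}|b|\,dz\,dt<\infty$.
For $\phi\in C^1(\R^N)$, the function $\psi=\phi\circ\Theta_R-\phi(0)$ is even and
of class $C_c^1$, and
\[
\int\phi\,d\mu_t=\int_\cO\psi u_t\,dz+|\cO_R|\,\phi(0),\qquad
\int\nabla\phi\cdot w_t\,d\mu_t=\int_\cO u_t\,b_t\cdot\nabla\psi\,dz .
\]
So \eqref{eq.weak} says that $\mu_t$ is narrowly continuous and solves
$\de_t\mu_t+{\rm div}(w_t\mu_t)=0$.

Let $\eta$ be given by Theorem~\ref{thm.sup}. Almost every curve lies in the
compact set $\Theta_R(\overline\cO)$ at rational times, and hence at all times.
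Property (b) holds by the definition of $\mu_t$.

For (a), it remains to check condition (1) of Lemma~\ref{lem.curves}. The function
$\Theta(Z_\xi)$ is obtained by dividing the other coordinates of $\xi$ by the first
one, so it is locally absolutely continuous on $J_\xi$. Dividing further by $h(x)$
in the second entry of \eqref{eq.Theta}, we obtain a $C^1$ map $\Lambda$, defined
near $\Theta_R(\cO_R)$, with $\Lambda\circ\Theta_R={\rm id}$ on $\cO_R$. Therefore
$\dot Z_\xi=D\Lambda(\xi)\,w_t(\xi)=b_t(Z_\xi)$ for a.e.\ $t$ with
$Z_\xi(t)\in\cO$.
\end{proof}

\section{The Maximal Specular Flow}\label{sec.flow}

\begin{prop}\label{prop.flow}
The field $b$ has a Maximal Specular Flow starting at every $s\in[0,T]$. It is
unique up to null sets, Borel in $(t,s,z)$, and incompressible, and it transports
every weak solution.
\end{prop}

\begin{proof}
We proceed in three steps.

\step{Step 1: Construction.}
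For $R\in\N$, let $\eta_R$ be the measure of Proposition~\ref{prop.sup} for
$u\equiv1$. By inner regularity, it is concentrated on a $\sigma$-compact set
$\Gamma_R$ of curves whose excursions are all trajectories. Define
\begin{equation}\label{eq.defZ}
Z(t,s,Z_\xi(s))=Z_\xi(t)
\end{equation}
whenever $R\in\N$, $\xi\in\Gamma_R$, and $s,t$ lie in the same component of
$J_\xi$. By Proposition~\ref{prop.uniq}, this is unambiguous. Given
$(s,z)\in[0,T]\times\cO^+$, let $I(s,z)$ be the set of $t$ for which $Z(t,s,z)$ is
defined. If it is not empty, it is a relatively open interval containing $s$, and
$Z(\cdot,s,z)$ is a trajectory on it. By the symmetry of \eqref{eq.defZ}, the map
$Z(s,t,\cdot)$ is the inverse of $Z(t,s,\cdot)$.

The triples $(t,s,\xi)$ allowed in \eqref{eq.defZ} form a relatively open, and
hence $\sigma$-compact, subset of $[0,T]^2\times\Gamma_R$. The points
$\Theta(Z_\xi(s))$ and $\Theta(Z_\xi(t))$ depend continuously on the triple. So, in
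the coordinates $\Theta$, the map $Z$ has a $\sigma$-compact graph. It is therefore
a Borel map with a Borel domain.

Fix $s$. By (b), almost every $z\in\cO$ lies at time $s$ on an excursion from
$\Gamma_R$, for every integer $R>|z|$. By \eqref{eq.exit}, $Z(\cdot,s,z)$ is then
unbounded near any endpoint of $I(s,z)$ that does not belong to $I(s,z)$.
Trajectories are bounded on compact intervals, so Proposition~\ref{prop.uniq} shows
that, for a.e.\ $z$,
\begin{equation}\label{eq.max}
\text{every trajectory equal to $z$ at time $s$ is a restriction of }Z(\cdot,s,z).
\end{equation}

\step{Step 2: Transport.}
Let $u$ be a weak solution and $R\in\N$, and let $\eta$ be given by
Proposition~\ref{prop.sup}. Fix $s,t$. Let $A$ be the set of $\xi$ for which $s$
and $t$ lie in the same component of $J_\xi$. Let $D^R_{s,t}$ be the set of
$z\in D_{s,t}$ such that $|Z(\cdot,s,z)|<R$ on the closed interval between $s$ and
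$t$.

By (b), property \eqref{eq.max} holds at $z=Z_\xi(s)$ for $\eta$-a.e.\ $\xi$ with
$s\in J_\xi$. The excursion through $s$ then follows $Z(\cdot,s,z)$. By
\eqref{eq.exit}, it lasts exactly as long as $|Z(\cdot,s,z)|$ stays below $R$.
Thus, up to $\eta$-null sets,
\[
A=\{\xi:s\in J_\xi,\ Z_\xi(s)\in D^R_{s,t}\},
\qquad Z_\xi(t)=Z(t,s,Z_\xi(s))\ \text{ on }A .
\]
The same is true with $s$ and $t$ exchanged. By (b), the images of $\one_A\eta$ at
times $s$ and $t$ are $u_s\one_{D^R_{s,t}}dz$ and $u_t\one_{D^R_{t,s}}dz$, and
$Z(t,s,\cdot)$ maps the first to the second. Letting $R\to\infty$, we get
\[
Z(t,s,\cdot)_\#(u_s\one_{D_{s,t}}dz)=u_t\one_{D_{t,s}}dz .
\]
For $u\equiv1$ this is incompressibility. Since $Z(t,s,\cdot)$ is invertible and
preserves measure, for a general $u$ it is \eqref{eq.transp}.

\step{Step 3: Blow-up and uniqueness.}
In Definition~\ref{def.msf}, only (iii) is left to check. By incompressibility,
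\[
\int_\cO\int_{I(s,z)}\Big|\frac d{dt}\chi_R(Z(t,s,z))\Big|\,dt\,dz
\le\int_0^T\!\!\int_{\cO_R}|b\cdot\nabla\chi_R|\,dz\,dt<\infty .
\]
So, for a.e.\ $z$ and all $R\in\N$, the function $\chi_R(Z)$ has limits at the
endpoints of $I(s,z)$. At an endpoint outside $I(s,z)$ these limits vanish, because
$Z$ is unbounded there. This means that $|Z|\to\infty$.

Let $Z'$ be another Maximal Specular Flow starting at $s$, with its boundary values
taken in $\cO^+$. Since $\Theta$ is even, (i), (ii), and the chain rule for BV
functions of one variable show that $\Theta(Z')$ is locally absolutely continuous.
By (iv), Lemma~\ref{lem.curves} applies with $\eta=dz$, so $Z'(\cdot,s,z)$ is a
trajectory for a.e.\ $z$. It is a restriction of $Z(\cdot,s,z)$ by \eqref{eq.max},
and it has the same interval of definition by (iii).
\end{proof}

\section{Traces and proof of Theorem~\ref{thm.main}}\label{sec.trace}

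\begin{prop}\label{prop.trace}
Let $f$ be transported by the flow. There is a Borel function
$f^+:\gamma^+\to[0,\infty)$ such that, for every bounded Borel $\beta$, the
function $\beta(f)$ is a distributional solution starting from $\beta(f_0)$ with
trace $\beta(f^+)$. Moreover, $\beta(f)\in C([0,T];L^1(\cO_R))$ for every $R$.
\end{prop}

\begin{proof}
We may assume that $0\le\beta\le1$. Put $u=\beta(f)$.

\step{Step 1: Continuity.}
For $0\le\psi\in C_c(\cO)$ we have
\[
\int_\cO\psi u_t\,dz\ge\int_{D_{s,t}}\psi(Z(t,s,z))\,u_s(z)\,dz .
\]
By Fatou's lemma, $\liminf_{t\to s}\int\psi u_t\ge\int\psi u_s$. The same holds for
$1-u$, so $u$ is weakly$^*$ continuous in time. For the same reason, so is $u^2$.
Hence $u$ is strongly continuous in $L^2(\cO_R)$.

\step{Step 2: The trace.}
Let $\eta_R$ be as in the construction of the flow. We apply \eqref{eq.transp} with
$s$ rational, together with (b) and Fubini's theorem. It follows that, for
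$\eta_R$-a.e.\ $\xi$ and on each excursion, $f_t(Z_\xi(t))$ takes one and the same
value for a.e.\ $t$ and for all rational $t$. For $(\tau,z)\in\gamma^+$ define
\[
f^+(\tau,z)=\lim_{j\to\infty}f_{q_j}(Z(q_j,\tau,z)),
\qquad q_j=\lfloor j\tau\rfloor/j,
\]
if the limit is defined and finite, and $f^+(\tau,z)=0$ otherwise. This Borel
function depends neither on $R$ nor on $\beta$. At each bounce of one of the above
excursions, it equals the value of $f$ on that excursion.

Let $\varphi\in\mathcal T$ be supported in $\{|z|<R\}$. Let
$m_\xi=\sum_\tau\delta_{(\tau,Z_\xi(\tau))}$, where the sum is over the bounces in
$(0,T)$. By \eqref{eq.exit}, the function $\varphi_t(Z_\xi(t))$ vanishes near the
ends of each excursion, except possibly at $t=0$. Since $\xi$ is continuous, only
finitely many excursions meet the support of $\varphi$. We apply the fundamental
theorem of calculus on each of them, multiply by the value of $u$ there, and add:
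\begin{equation}\label{eq.path}
\one_{\{0\in J_\xi\}}(\varphi_0u_0)(Z_\xi(0))
+\int_{J_\xi}\big((\de_t\varphi+b\cdot\nabla\varphi)u\big)(t,Z_\xi(t))\,dt
+\int[\varphi]\,\beta(f^+)\,dm_\xi=0 .
\end{equation}
By (b), the $\eta_R$-integrals of the first two terms are the first two terms of
\eqref{eq.distr}.

Take first $\beta\equiv1$, and $\varphi\ge0$ supported in
$\{0<t<T,\ |z|<R,\ p>0\}$, so that $[\varphi]=\varphi$ on $\gamma^+$. Then
\eqref{eq.path} shows that $\xi\mapsto\int\varphi\,dm_\xi$ is measurable. Together
with the divergence theorem, it gives
\[
\iint\varphi\,dm_\xi\,d\eta_R
=-\int_0^T\!\!\int_\cO(\de_t\varphi+b\cdot\nabla\varphi)\,dz\,dt
=\int_{\gamma^+}\varphi\,d\nu .
\]
Hence $\int m_\xi\,d\eta_R=\nu$ as measures on $\gamma^+\cap\{|z|<R\}$. For general
$\beta$ and $\varphi$, the $\eta_R$-integral of \eqref{eq.path} is now
\eqref{eq.distr} with $u^+=\beta(f^+)$.
\end{proof}

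\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.weight}, the field of $f$ satisfies \eqref{eq.H}, so
Proposition~\ref{prop.flow} provides the flow. Let $\beta_0(r)=r$ in case (i), and
$\beta_0(r)=\arctan r$ in case (ii). Then $\beta_0(f)$ is a bounded distributional
solution. By Lemma~\ref{lem.weak}, it agrees with a weak solution $u$ for $t=0$ and
for a.e.\ $t$. By Propositions~\ref{prop.flow} and~\ref{prop.trace}, $u$ is
transported, and it is continuous in time with values in each $L^1(\cO_R)$.

Put $\tilde f=\beta_0^{-1}(u)$, with $\tan(\pi/2)=\infty$. Given $t$, choose
$t_j\to t$ such that $f_{t_j}$ is bounded in $L^1$ and
$\beta_0(f_{t_j})=u_{t_j}\to u_t$ a.e. Then $f_{t_j}\to\tilde f_t$ a.e., and
$\tilde f_t$ is finite a.e.\ by Fatou's lemma. So $\tilde f$ is transported. By
Proposition~\ref{prop.trace}, it is renormalized and has the commutativity
property.

Finally, $f_{t_j}\rightharpoonup f_t$ by weak continuity. Weak limits and a.e.\
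limits coincide, by Egorov's theorem. Hence $f_t=\tilde f_t$ for every $t$.
\end{proof}

\section{Proof of Theorems~\ref{thm.ex} and~\ref{thm.en}}\label{sec.ex}

As in \cite{ACF17,Fer18}, we regularize the kernel and pass to the limit in bounded
parts of the solution. Freezing the field on short time intervals replaces the
fixed point argument, and \eqref{eq.weak} lets us take the limit without charts.

\begin{proof}[Proof of Theorem~\ref{thm.ex}]
We proceed in three steps.

\step{Step 1: Approximating sequence.}
For $k\in\N$ and $x,y\in\Omega$, let
\[
G_k(x,y)=a_k(x)a_k(y)\big(1-\theta(k|x-y|)\big)G(x,y),\qquad
a_k(x)=\theta(|x|/k)\big(1-\theta(kh(x))\big).
\]
These kernels are symmetric, belong to $C^2_c(\Omega\times\Omega)$, and increase
with $k$. Near any point off the diagonal they equal $G$ for large $k$.

Let $x\in\Omega_R$. Then $G(x,y)\le C_R\,h(x)\,r_x^{1-d}$. Indeed, if
${\rm dist}(x,\de\Omega)<r_x/2$ we integrate $\nabla_xG$ from the nearest boundary
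point, and otherwise we use $G\le Cr_x^{2-d}$. Since
$|\nabla a_k(x)|\le C_R/h(x)$, it follows that
\begin{equation}\label{eq.Gk}
|\nabla_xG_k(x,y)|\le C_R\,r_x^{1-d}\qquad\text{for all }k .
\end{equation}

Write $B_k(\rho,\rho')=\iint G_k(x,y)\rho(x)\rho'(y)\,dx\,dy$, and let $\cE_k$ be
the energy with $G_k$ in place of $G$. Fix a time step $\delta\le1/k$ and let
$t_j=j\delta$. Starting from $f_0^k=f_0$, define $f^k$ on $[t_j,t_{j+1}]$ by
transporting $f^k_{t_j}$ with the flow of the field
\[
E^k=-\nabla\phi_j,\qquad\phi_j(x)=\int_\Omega G_k(x,y)\rho^k_{t_j}(y)\,dy .
\]
This field is bounded and Lipschitz, so \eqref{eq.H} holds with $U=1$, and no
trajectory blows up. Let $Z^k=(X^k,V^k)$ be the resulting flow. Mass is conserved,
so $|E^k|\le C_k$, and $\int|v|f^k_t\,dz\le C_k$ for $t\le k$. Here and below,
$C_k$ does not depend on $\delta$.

On $[t_j,t_{j+1}]$ the quantity $|V^k|^2+2\phi_j(X^k)$ is conserved. Hence, for
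$t\le k$ in this interval,
\begin{align*}
\cE_k(f^k_t)-\cE_k(f^k_{t_j})
&=B_k\big(\rho^k_t-\rho^k_{t_j},\,\rho^k_t-\rho^k_{t_j}\big)\\
&\le\|D^2G_k\|_\infty\Big(\int_\cO|X^k(t,t_j,z)-x|\,f^k_{t_j}\,dz\Big)^2
\le C_k\delta^2 .
\end{align*}
We sum over $j$ and choose $\delta=\delta_k$ so small that
\begin{equation}\label{eq.Ek}
\cE_k(f^k_t)\le\cE(f_0)+1/k\qquad\text{for }0\le t\le k .
\end{equation}
In particular, $\int|v|^2f_t^k\,dz\le C$, and hence
$\int|X^k(t,0,z)-x|\,f_0\,dz\le Ct$. So the family $\{f^k_t:t\le T\le k\}$ is tight
for each $T$.

\step{Step 2: Limiting solution.}
For $m\in\N$, the function $\min\{f^k,m\}$ is a weak solution for the field $E^k$,
by Proposition~\ref{prop.trace} and Lemma~\ref{lem.weak}. By \eqref{eq.Gk}, $E^k_t$
is bounded in $L^1(\Omega_R)$, uniformly in $k$ and $t$. So the integrals in
\eqref{eq.weak} are Lipschitz in time, uniformly in $k$. By the Arzel\`a--Ascoli
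theorem, along a subsequence,
\[
\min\{f^k_{s_k},m\}\overset{*}{\rightharpoonup}u^m_t
\qquad\text{for every $m$, whenever }s_k\to t .
\]
Let $f=\sup_mu^m$. By incompressibility,
\[
\|f^k_t-\min\{f^k_t,m\}\|_{L^1}=\|(f_0-m)_+\|_{L^1}=:\eps_m\to0 .
\]
By lower semicontinuity and monotone convergence, also
$\|f_t-u^m_t\|_{L^1}\le\eps_m$. Together with tightness, this gives
$f^k_{s_k}\rightharpoonup f_t$ in $L^1(\cO)$ whenever $s_k\to t$. Consequently
$\rho^k_{s_k}\rightharpoonup\rho_t$ in $L^1(\Omega)$.

\step{Step 3: Limiting field and conclusion.}
Let $E$ be the field of $f$, and fix $t$ and $R$. We have
$E^k_t=-\int\nabla_xG_k(\cdot,y)\rho^k_{s_k}(y)\,dy$ for some $s_k\to t$. By
\eqref{eq.Gk} and dominated convergence, the functions
\[
\omega_l(y)=\sup_{j\ge l}\|\nabla_x(G_j-G)(\cdot,y)\|_{L^1(\Omega_R)}
\]
are uniformly bounded and decrease to $0$. If both $G_k$ and $G$ are replaced by a
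fixed $G_l$, the corresponding fields converge boundedly and pointwise. Therefore
\[
\limsup_{k\to\infty}\|E^k_t-E_t\|_{L^1(\Omega_R)}
\le3\int_\Omega\omega_l\,\rho_t\,dy\longrightarrow0\qquad\text{as }l\to\infty .
\]
We can now pass to the limit in \eqref{eq.weak}, and each $u^m$ is a weak solution
for $E$. By Proposition~\ref{prop.flow} each $u^m$ is transported, and hence so is
$f$. By Proposition~\ref{prop.trace}, $f$ is renormalized and has the commutativity
property, and each $u^m$ is continuous in time in $L^1(\cO_R)$. The bound
$\|f_t-u^m_t\|_{L^1}\le\eps_m$ and tightness give $f\in C([0,\infty);L^1(\cO))$.
The continuity of $\rho$ follows, and that of $E$ then follows from
Lemma~\ref{lem.green}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.en}]
For $k\ge\max\{l,t\}$, \eqref{eq.Ek} gives $\cE_l(f_t^k)\le\cE(f_0)+1/k$. As
$k\to\infty$, the kinetic term is lower semicontinuous and the potential term
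converges. Letting then $l\to\infty$ gives $\cE(f_t)\le\cE(f_0)$.

Next we check that $\int_\Omega|E_t|^2dx\le\cE(f_0)$. Exhaust $\Omega$ by smooth
bounded domains $\Omega^j$, and let $W_j\in H^1_0(\Omega^j)$ solve
$-\Delta W_j=\min\{\rho_t,j\}$. Then $W_j$ increases to
$W=\int G(\cdot,y)\rho_t(y)\,dy$, and
$\int|\nabla W_j|^2\le\int W\rho_t\le\cE(f_0)$. The claim follows by lower
semicontinuity.

Now let $d\le4$. We use the computation of \cite[Corollary 2.3]{ACF17}. Put
$g=\min\{f,1\}$ and $\langle v\rangle=e+|v|$. The speed does not jump at bounces,
$g$ is transported, and $g^2\le f$. Hence, for every $s\in[0,T]$,
\begin{align*}
\int_\cO g_s(z)\int_{I(s,z)}\Big|\frac d{dt}\log\log\langle V\rangle\Big|\,dt\,dz
&\le\int_0^T\!\!\int_\cO
 \frac{|E|\,g}{\langle v\rangle\log\langle v\rangle}\,dz\,dt\\
&\le\int_0^T\!\!\int_\cO\Big(\frac{|E|^2}{\langle v\rangle^4\log^2\langle v\rangle}
 +\langle v\rangle^2f\Big)\,dz\,dt<\infty .
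\end{align*}
So, for $f_s$-a.e.\ $z$, the velocity stays bounded, hence so does the position,
and $I(s,z)=[0,T]$. Using this for $s=0$ and for $s=t$, we see that $Z(t,0,\cdot)$
is a measure preserving bijection from $\{f_0>0\}$ onto $\{f_t>0\}$, up to null
sets. The remaining assertions follow from \eqref{eq.transp}, since $T$ is
arbitrary.
\end{proof}

\end{document}
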